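\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\wire}{\mathbf{W}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\one}{{(1)}}
\newcommand{\zero}{{(0)}}
\newcommand{\mres}{\,\llcorner\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

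\title[The Allen--Cahn Plateau problem outside the soap film regime]{The Allen--Cahn Plateau problem outside the soap film regime: existence of minimizers and singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maggi, Novack and Restrepo approximate the Plateau problem by minimizing the Allen--Cahn energy of width $\e$ among densities of volume $v$ whose superlevel sets span a wire frame up to a level $\de$. Their existence and convergence theorem requires a smooth solid wire and a restricted range of parameters. We treat the whole range. Minimizers exist for every $(v,\e,\de)$ and every compact wire of finite spanning area. As $v\to0^+$ they converge to solutions of the Plateau problem, however $\e$ behaves, with an explicit surface tension depending on $v/\e$. Equipartition of energy holds exactly when the limit of $v/\e$ reaches an explicit threshold. As $\e\to0^+$ at positive volume they converge to minimizers of a capillarity problem with reduced film tension. The convergence results allow wires with merely continuous boundary, as well as rectifiable curves in $\R^3$. For the Plateau limit we give a necessary and sufficient condition on the wire, and we show that it can fail.
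\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In \cite{MNR2}, Maggi, Novack and Restrepo introduced a diffused interface model $\Upsilon(v,\e,\de)$ for soap films spanning a wire frame $\wire\subset\R^{n+1}$. Here $v$ is the volume of liquid, $\e$ is the interface width, and $\de\in(1/2,1]$ is the level up to which the density has to span $\wire$. Their main result, \cite[Theorem 1.2]{MNR2}, concerns the case where $\wire$ is the closure of a smooth bounded open set. Normalizing $\wire$ to have unit diameter, it gives minimizers in the \emph{soap film regime}
\[
v\le\tau_0,\qquad \e\le\tau_1v,\qquad \min\{1-\de,v\}\le\tau_1,
\]
with $\tau_1$ small in terms of $\tau_0$ and of the data. It also identifies two singular limits. These are a capillarity problem, when $\e\to0^+$ and $\de\to1^-$ at positive volume, and the Plateau problem, when $v\to0^+$ and $\e/v\to0^+$. Later, Novack, Restrepo and Skorobogatova \cite{NRS} proved existence for all $v$ and $\e$ in the case $\de=1$, together with regularity of minimizers and of their free boundaries.

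These works leave open existence for $\de<1$ outside the soap film regime, the limit at positive volume with $\de<1$, and the limit in which $v/\e$ stays bounded. They also give no convergence result when $\wire$ is a curve in $\R^3$, which is the classical setting of the Plateau problem.

We settle these four points. Minimizers exist for all parameters. For a large class of wires, a single formula describes the minimal energy whenever one of $v$ and $\e$ is small, uniformly in the remaining parameters:
\[
\Upsilon(v,\e,\de)\approx\Psi_{\Phi(\de)}(v)+\Sigma(v/\e,\de)-2\ell\,\Phi(\de).
\]
Here $\ell$ is the least area of a spanning set, $\Psi_\theta$ is a capillarity problem, and $\Phi$ and $\Sigma$ are explicit functions. They are defined in the next two subsections.

\subsection{The Plateau problem and its capillarity approximations}
Let $n\ge1$, let $\wire\subset\R^{n+1}$ be compact, and set $\Om=\R^{n+1}\setminus\wire$. We write $d_Z=\dist(\cdot,Z)$ and $I_r(Z)=\{d_Z<r\}$. A \textbf{spanning class} is a family $\C$ of smooth embeddings of $\SS^1$ into $\Om$ that is closed under isotopies in $\Om$. A relatively closed set $S\subset\Om$ is \textbf{spanning} if it meets every loop of $\C$. The Plateau problem of Harrison and Pugh \cite{HP,DGM} is
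\[
\ell=\inf\{\H^n(S):S\text{ is relatively closed in }\Om\text{ and spanning}\}.
\]
\emph{We always assume that $\C\neq\varnothing$ and $\ell<\infty$.} Then $\ell>0$, since a spanning set meets every fiber of a tubular neighborhood of a loop of $\C$.

The notion of spanning was extended to Borel sets in \cite{MNR1}; see Section \ref{sec spanning}. Denote by $E^{(t)}$ the set of points of density $t$ of $E$, and by $\pa^*E$ its reduced boundary. Let $\K$ be the class of pairs $(K,E)$ of Borel subsets of $\Om$ such that $E$ has locally finite perimeter in $\Om$, the set $(\Om\cap\pa^*E)\setminus K$ is $\H^n$-null, and $K\cup(\Om\cap E^\one)$ is spanning. For $\theta\in(0,1]$ and $A\subset\Om$ we set
\begin{gather*}
\F_\theta(K,E;A)=\H^n(A\cap\pa^*E)+2\theta\,\H^n(A\cap K\cap E^\zero),\qquad \F_\theta(K,E)=\F_\theta(K,E;\Om),\\
\Psi_\theta(v)=\inf\{\F_\theta(K,E):(K,E)\in\K,\ |E|=v\}.
\end{gather*}
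Thus $\Psi_1$ is the problem $\Psi_{\rm bk}$ of \cite{MNR1,MNR2}. For $\theta<1$, a collapsed film costs less than two liquid--air interfaces.

\subsection{The diffused interface problem and its effective tension}
Let $W\in C^{2,1}[0,1]$ be a double-well potential with
\[
W=W'=0<W''\ \text{ at $0$ and $1$},\qquad W>0\ \text{ on }(0,1),\qquad \int_0^1\sqrt W=1.
\]
Set $\Phi(t)=\int_0^t\sqrt W$, $V=\Phi^{(n+1)/n}$, and
\[
\ac_\e(u)=\e|\nabla u|^2+\frac{W(u)}\e,\qquad \AC_\e(u;A)=\int_A\ac_\e(u),\qquad \V(u;A)=\int_AV(u).
\]
We omit $A$ when $A=\Om$. For $\de\in(1/2,1]$, let $\X_\de$ be the set of $u\in W^{1,2}(\Om;[0,1])$ such that $\{u^*\ge t\}$ is spanning for every $t<\de$. Here $u^*$ is the precise representative of $u$. The problem of \cite{MNR2} is
\[
\Upsilon(v,\e,\de)=\inf\{\AC_\e(u)/2:u\in\X_\de,\ \V(u)=v\}.
\]
(It is stated there in $W^{1,2}_{\rm loc}$, which makes no difference because $t^2\le C(W(t)+V(t))$.) Each minimizer has a Lagrange multiplier $\lambda$; see Theorem \ref{thm quoted diffused}.

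For $\ka\in(0,\infty)$ and $\de\in[1/2,1]$ we define
\begin{equation}\label{def Sigma}
\Sigma(\ka,\de)=\max_{\mu\ge0}\Big\{2\ell\int_0^\de\sqrt{W+\mu V}-\frac{\mu\ka}2\Big\},\qquad
\ka_*(\de)=2\ell\int_0^\de\frac V{\sqrt W}.
\end{equation}
The threshold $\ka_*(\de)$ is finite if and only if $\de<1$. The maximizer $\mu=\mu(\ka,\de)$ is unique, and there are two cases.
\begin{itemize}
\item If $\ka\ge\ka_*(\de)$, then $\mu=0$ and $\Sigma=2\ell\,\Phi(\de)$. We use these values for $\ka=\infty$ too.
\item If $\ka<\ka_*(\de)$, then $\mu>0$ solves $2\ell\int_0^\de V/\sqrt{W+\mu V}=\ka$, and $\Sigma>2\ell\,\Phi(\de)$.
\end{itemize}
As $\ka\to0^+$ one has $\ka\,\Sigma(\ka,\de)\to2\ell^2(\int_0^\de\sqrt V)^2$.

\subsection{Rough wire frames}
We say that $\wire$ is \textbf{tame} if for every $\eta\in(0,1/2)$ there is a smooth embedding $\vphi:\Om\to\Om$, isotopic in $\Om$ to the identity, such that
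\begin{equation}\label{def tame}
\vphi={\rm id}\ \text{ on }\{d_\wire\ge\eta\},\qquad|\nabla\vphi-{\rm Id}|\le\eta,\qquad\limsup_{r\to0^+}\frac{|\vphi(\Om)\cap I_r(\wire)|}r\le\eta.
\end{equation}
The following wires are tame, and so are their finite disjoint unions.

\smallskip\noindent\textbf{(a):} Compact sets with $|I_r(\wire)|={\rm o}(r)$, such as finite unions of rectifiable curves in $\R^3$. Here one takes $\vphi={\rm id}$.

\smallskip\noindent\textbf{(b):} Compact sets such that $\Om$ is, near each boundary point, the epigraph of a continuous function. Cover $\pa\Om$ by finitely many charts with upward directions $e_i$. Take smooth cutoffs $\psi_i\ge0$, compactly supported in these charts and in $I_\eta(\wire)$, with $\sum_i\psi_i>0$ on $\pa\Om$. For small $t>0$, the composition $\vphi$ of the maps $x\mapsto x+t\psi_i(x)e_i$ sends $\overline\Om$ into $\Om$. Hence $\vphi(\Om)$ has positive distance from $\wire$.

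\smallskip
For an arbitrary compact wire we also consider the quantity
\[
\capa(h)=\inf\Big\{\frac12\int_\Om h|\nabla w|^2+\frac{w^2}h:w\in\X_1\Big\},\qquad h>0,
\]
which involves neither $W$ nor a volume constraint.

\subsection{Main results}
We say that finite measures on $\Om$ converge \emph{narrowly} if their integrals against every bounded continuous function on $\Om$ converge.

\begin{theorem}[Existence]\label{thm existence}
Let $\wire$ be compact. For every $v>0$, $\e>0$ and $\de\in(1/2,1]$, the value $\Upsilon(v,\e,\de)$ is finite, and every minimizing sequence has a subsequence that converges strongly in $W^{1,2}(\Om)$ to a minimizer.
\end{theorem}

\begin{theorem}[Convergence to the Plateau problem]\label{thm plateau}
Let $\wire$ be compact. Then
\begin{equation}\label{plateau formula}
\lim_{v\to0^+}\ \sup_{\e>0,\ \de\in(1/2,1]}\Big|\frac{\Upsilon(v,\e,\de)}{\Sigma(v/\e,\de)}-1\Big|=0
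\end{equation}
if and only if
\begin{equation}\label{cap condition}
\lim_{h\to0^+}\capa(h)=\ell.
\end{equation}
Every tame wire satisfies \eqref{cap condition}.

Assume \eqref{cap condition}, and let $v_j\to0^+$, $v_j/\e_j\to\ka\in[0,\infty]$ and $\de_j\to\de\in[1/2,1]$. Let $u_j$ be minimizers of $\Upsilon_j=\Upsilon(v_j,\e_j,\de_j)$, with multipliers $\lambda_j$. Then, along a subsequence, there is a minimizer $S$ of $\ell$ such that:

\smallskip\noindent\textbf{\textup{(i) Energy:}} $(2\Upsilon_j)^{-1}\ac_{\e_j}(u_j)\,\L^{n+1}\to\ell^{-1}\H^n\mres S$ narrowly.

\smallskip\noindent\textbf{\textup{(ii) Volume:}} if $\ka<\ka_*(\de)$, then $v_j^{-1}V(u_j)\,\L^{n+1}\to\ell^{-1}\H^n\mres S$ narrowly.

\smallskip\noindent\textbf{\textup{(iii) Discrepancy and multipliers:}} if $\ka>0$ and $\mu=\mu(\ka,\de)$, then, with $0\cdot\infty=0$,
\[
\int_\Om\e_j|\nabla u_j|^2-\frac{W(u_j)}{\e_j}\to\mu\ka,\qquad\e_j\lambda_j\to-\mu.
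\]
If $\ka=0$, then $\int_\Om W(u_j)/\e_j={\rm o}(\Upsilon_j)$ and $v_j^2\lambda_j/\e_j\to-(2\ell\int_0^\de\sqrt V)^2$.
\end{theorem}

In particular, the three conclusions obtained in \cite[Theorems 1.2 and 5.1]{MNR2} for $\ka=\infty$, namely $\Upsilon_j\to2\ell\,\Phi(\de)$, equipartition of energy, and $\e_j\lambda_j\to0$, hold together exactly when $\ka\ge\ka_*(\de)$. So the assumption $\e/v\to0$ made there is needed for them only if $\de=1$. It is never needed for convergence to a solution of the Plateau problem. Indeed, \eqref{plateau formula} even allows $\e$ to stay fixed.

\begin{theorem}[Convergence to capillarity]\label{thm capillarity}
Let $\wire$ be tame.

\smallskip\noindent\textbf{\textup{(i):}} Let $\e_j\to0^+$, $v_j\to v\in(0,\infty)$, $\de_j\to\de\in[1/2,1]$, and $\theta=\Phi(\de)$. Then $\Upsilon(v_j,\e_j,\de_j)\to\Psi_\theta(v)$. If $u_j$ are minimizers of $\Upsilon(v_j,\e_j,\de_j)$, then, along a subsequence, there is a minimizer $(K,E)$ of $\Psi_\theta(v)$ such that $u_j\to1_E$ in $L^2(\Om)$,
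\[
\frac{\ac_{\e_j}(u_j)}2\,\L^{n+1}\to\F_\theta(K,E;\cdot)\ \text{ narrowly},\qquad\int_\Om\Big|\e_j|\nabla u_j|^2-\frac{W(u_j)}{\e_j}\Big|\to0.
\]
If $P(E;\Om)>0$, as is always the case for connected $\Om$, then also $u_j\to1_E$ in $L^1(\Om)$.

\smallskip\noindent\textbf{\textup{(ii):}} As $\min\{v,\e\}\to0^+$, uniformly in $v>0$, $\e>0$ and $\de\in(1/2,1]$,
\begin{equation}\label{uniform formula}
\frac{1+\Upsilon(v,\e,\de)}{1+\Psi_{\Phi(\de)}(v)+\Sigma(v/\e,\de)-2\ell\,\Phi(\de)}\to1.
\end{equation}
\end{theorem}

Neither convergence theorem extends to all compact wires, and the condition $|I_r(\wire)|={\rm o}(r)$ cannot be weakened to ${\rm O}(r)$.

\begin{theorem}[Failure of convergence]\label{thm example}
For every $n\ge1$ and $\eta>0$ there are a compact set $\wire$, with $|I_r(\wire)|\le Cr$ for $r\le1$, and a spanning class, such that $0<\ell<\eta$ while $\Upsilon(v,\e,\de)\ge\Phi(1/2)$ for all $(v,\e,\de)$.
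\end{theorem}

For small $\eta$ this contradicts \eqref{plateau formula}. It also contradicts the conclusion of Theorem \ref{thm capillarity}-(i) at small volumes, by \eqref{Psi bounds} below.

We do not claim that tameness is necessary in Theorem \ref{thm capillarity}. We also do not study lower order terms, the selection among several minimizers of $\ell$, or the regularity of free boundaries. For the finer behavior of the sharp interface model at small volume see \cite{KMS,MNR3}.

\subsection{Methods and related work}
We use the closure theorems of \cite{MNR1,MNR2} throughout. Existence follows the concentration-compactness scheme \cite{Lions}. In \cite{NRS}, loss of volume is excluded by an energy comparison that relies on continuity and decay of the limit. Our comparison, Lemma \ref{lem strict}, needs no regularity, and so applies to every $\de$.

Theorem \ref{thm plateau} rests on the Modica--Mortola coarea argument \cite{Modica}, applied to $W+\mu V$ instead of $W$. The functional defining $\capa$ is that of Ambrosio and Tortorelli \cite{AT}.

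The weight $2\Phi(\de)$ of Theorem \ref{thm capillarity} already appears in \cite[Theorems 3.4 and 4.1]{MNR2}. However, the recovery sequences built there require a closed $K$ with density bounds, which were available for minimizers of $\Psi_1$. We approximate arbitrary competitors. To do so we combine a gluing lemma, the one-sided approximation of Chen, Torres and Ziemer \cite{CTZ}, and an auxiliary Plateau problem. A related approximation by sharp interfaces, for $\theta=1$, is due to Novack \cite{Novack}. The definition of tameness abstracts a stretching argument from \cite[Section 4]{MNR2}.

The example of Theorem \ref{thm example} exploits the capacitary effect of many small obstacles, as in \cite{CM}. Different phase field models for films bounded by curves are studied in \cite{GL,BBLM}.

\subsection{Organization of the paper}
Section \ref{sec spanning} collects the results we quote and proves the gluing lemma. Theorems \ref{thm existence}, \ref{thm plateau}, \ref{thm capillarity} and \ref{thm example} are proved in Sections \ref{sec existence}, \ref{sec plateau}, \ref{sec capillarity} and \ref{sec example}, respectively.

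\section{Homotopic spanning for Borel sets and densities}\label{sec spanning}

\subsection{Spanning sets}
Let $\pa^eE=\R^{n+1}\setminus(E^\zero\cup E^\one)$. By Federer's theorem, $\pa^eE$ and $\pa^*E$ are $\H^n$-equivalent in any open set where $E$ has locally finite perimeter.

A \textbf{tube} is a set $T=\Gamma(\SS^1\times B_1^n)$, where $\Gamma:\SS^1\times\overline{B_1^n}\to\Om$ is a smooth embedding with $\Gamma(\cdot,0)\in\C$. Its slices are $T[s]=\Gamma(\{s\}\times B_1^n)$. Following \cite{MNR1}, a Borel set $S\subset\Om$ is \textbf{spanning} if, for every tube $T$, a.e.\ $s\in\SS^1$ and $\H^n$-a.e.\ $x\in T[s]$, there is a Borel set $F\subset T$ with
\begin{equation}\label{def spanning}
x\in\pa^eF,\qquad\H^n\big((T\cap\pa^eF)\setminus(S\cup T[s])\big)=0.
\end{equation}
This property is preserved when $S$ is enlarged or modified on an $\H^n$-null set. For relatively closed sets it agrees with the earlier definition \cite[Theorem A.1]{MNR1}.

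\begin{theorem}[\cite{HP,DGM,MNR1}; see {\cite[Sections 1.2 and 1.3]{MNR2}}]\label{thm quoted sharp}
Let $\wire$ be compact and $\ell<\infty$. Then $\ell$ is attained, and it is also the infimum of $\H^n$ among Borel spanning sets. Every Borel minimizer is $\H^n$-equivalent to a relatively closed, countably $\H^n$-rectifiable minimizer $S$ satisfying
\begin{equation}\label{density}
\H^n(S\cap B_r(x))\ge\omega_nr^n\qquad\text{for $x\in S$ and }r<d_\wire(x).
\end{equation}
Moreover, $\Psi_1(v)\to2\ell$ as $v\to0^+$.
\end{theorem}

We always choose this representative of a minimizer. By \eqref{density}, it is bounded. A compact countably $\H^n$-rectifiable set on which a Radon measure absolutely continuous with respect to $\H^n$ has a uniform lower density bound has Minkowski content equal to its $\H^n$-measure \cite[Theorem 2.104]{AFP}. Therefore
\begin{equation}\label{minkowski}
\lim_{r\to0^+}\frac{|I_r(Z)|}{2r}=\H^n(Z)\qquad\text{for every compact }Z\subset S.
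\end{equation}

\begin{lemma}[Gluing]\label{lem gluing}
If $S_0$ and $S_1$ are Borel spanning sets and $A$ is a Borel set, then
\[
N=(S_0\cap A^\zero)\cup(S_1\cap A^\one)\cup(\Om\cap\pa^eA)
\]
is spanning.
\end{lemma}

\begin{proof}
Fix a tube $T$. Since $|\pa^eA|=0$, for a.e.\ $s$ we have $\H^n(T[s]\cap\pa^eA)=0$. Let $x\in T[s]\cap A^\one$, and let $F$ satisfy \eqref{def spanning} for $S_1$. The set $F\cap A$ has the same upper and lower densities as $F$ at points of $A^\one$, and has density zero at points of $A^\zero$. Hence $x\in\pa^e(F\cap A)$ and
\[
\pa^e(F\cap A)\subset(A^\one\cap\pa^eF)\cup\pa^eA.
\]
So $F\cap A$ satisfies \eqref{def spanning} for $N$. If $x\in T[s]\cap A^\zero$, we use $S_0$ and $F\setminus A$ in the same way.
\end{proof}

\subsection{Spanning densities}
Let $c_n=(n+1)\omega_{n+1}^{1/(n+1)}$ be the isoperimetric constant of $\R^{n+1}$, and let
\[
\Theta(w,\e)=\inf\{\AC_\e(\zeta;\R^{n+1})/2:\V(\zeta;\R^{n+1})=w\}.
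\]
The next statement gathers Theorems 3.2, 3.4, A.1 and 1.3 of \cite{MNR2}, in this order. Part (iii) builds on \cite{MR}.

\begin{theorem}[\cite{MNR2}]\label{thm quoted diffused}
\textbf{\textup{(i):}} If $u_j\in\X_\de$ is bounded in $W^{1,2}(\Om)$ and $u_j\to u$ in $L^1_{\rm loc}(\Om)$, then $u\in\X_\de$. Here $\wire$ need only be closed.

\smallskip\noindent\textbf{\textup{(ii):}} Let $\e_j\to0^+$, $\de_j\to\de$ and $u_j\in\X_{\de_j}$, with $\sup_j\AC_{\e_j}(u_j)<\infty$ and $\V(u_j)\to v<\infty$. Then, along a subsequence, $u_j\to1_E$ in $L^1_{\rm loc}(\Om)$ and $|\nabla\Phi(u_j)|\,\L^{n+1}$ converges weakly-star in $\Om$ to a measure $\pi\ge\F_{\Phi(\de)}(K,E;\cdot)$, for some $(K,E)\in\K$ with $|E|\le v$.

\smallskip\noindent\textbf{\textup{(iii):}} For all $w,\e>0$, the problem $\Theta(w,\e)$ has a continuous, positive, radially decreasing minimizer. Moreover, $\Theta(w,\e)/w^{n/(n+1)}\to c_n$ as $\e/w^{1/(n+1)}\to0$.

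\smallskip\noindent\textbf{\textup{(iv):}} If $u$ minimizes $\Upsilon(v,\e,\de)$, there is $\lambda\in\R$ such that, for all $X\in C_c^\infty(\Om;\R^{n+1})$ and $\xi\in C_c^\infty(\Om)$,
\begin{gather}
\int_\Om\ac_\e(u)\,\Div X-2\e\,\nabla u\cdot\nabla X[\nabla u]=\lambda\int_\Om V(u)\,\Div X,\label{inner}\\
2\e\int_\Om|\nabla u|^2\xi=\int_\Om(\de-u)\Big\{2\e\,\nabla u\cdot\nabla\xi+\Big(\frac{W'(u)}\e-\lambda V'(u)\Big)\xi\Big\}.\label{outer}
\end{gather}
\end{theorem}

By approximation, \eqref{outer} holds for bounded $\xi\in W^{1,2}(\Om)$ with compact support in $\Om$. Let $\psi\in C_c^\infty(\Om)$, and let $f$ be Lipschitz and vanish near $[\de,1]$. The choice $\xi=\psi f(u)/(\de-u)$ gives
\begin{equation}\label{outer f}
\int_\Om2\e f(u)\nabla u\cdot\nabla\psi+\psi\Big\{2\e f'(u)|\nabla u|^2+\Big(\frac{W'(u)}\e-\lambda V'(u)\Big)f(u)\Big\}=0.
\end{equation}

We shall use without comment that $W(t)\le Ct^2$ and $t^2/C\le\Phi(t)\le Ct^2$ on $[0,1]$, that $W(t)/V(t)\to\infty$ as $t\to0^+$, and that $\ac_\e(u)\ge2|\nabla\Phi(u)|$.

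\section{Existence of minimizers (Proof of Theorem \ref{thm existence})}\label{sec existence}

A dilation by a factor $s\ge1$ multiplies volume by $s^{n+1}$, and energy by a number in $[1,s^{n+1}]$. Thus
\begin{equation}\label{Theta monotone}
\Theta(w,\e)\le\Theta(w',\e)\le\frac{w'}w\,\Theta(w,\e)\qquad\text{if }w\le w'.
\end{equation}
We also have
\begin{equation}\label{Theta bound}
\Theta(w,\e)\le Cw^{n/(n+1)}\qquad\text{for all }w,\e>0.
\end{equation}
Indeed, for $\beta\in(0,1]$ the function $\beta(1-|x|/\e)_+$ has energy at most $C\beta^2\e^n$ and volume at least $(\beta^2\e^n)^{(n+1)/n}/C$. For $R>0$ the function $(1-d_{B_R}/\e)_+$ has energy at most $C(R+\e)^n$ and volume at least $(R+\e)^{n+1}/C$. The volumes of these functions cover $(0,\infty)$.

\begin{lemma}[Strict subadditivity]\label{lem strict}
If $u\in\X_\de$ and $w=v-\V(u)>0$, then
\[
\Upsilon(v,\e,\de)<\frac{\AC_\e(u)}2+\Theta(w,\e).
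\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the minimizer of $\Theta(w,\e)$ given by Theorem \ref{thm quoted diffused}-(iii). For $s\in[1,2]$ and $z\in\R^{n+1}$ set $\zeta_{s,z}(x)=\zeta((x-z)/s)$. Extend $u$ by $1$ on $\wire$, and put
\[
\overline u=\max\{u,\zeta_{s,z}\},\qquad\underline u=\min\{u,\zeta_{s,z}\},\qquad m(s,z)=\V(\underline u;\R^{n+1}).
\]
The restriction of $\overline u$ to $\Om$ belongs to $\X_\de$, and
\[
\V(\overline u)=\V(u)+s^{n+1}w-m(s,z).
\]
Since $u$ is not identically zero and $\zeta>0$, we have $m>0$. Since $\underline u\le\min\{u,\zeta_{2,z}\}$, dominated convergence shows that $m\to0$ as $|z|\to\infty$, uniformly in $s$. As $m$ is continuous in $s$, for large $|z|$ we can choose $s$ with $s^{n+1}w=w+m(s,z)$. Then $\V(\overline u)=v$, and
\begin{equation}\label{energy of max}
\AC_\e(\overline u)\le\AC_\e(u)+2\Big(1+\frac mw\Big)\Theta(w,\e)-g,\qquad g=\AC_\e(\underline u)+\AC_\e(\zeta_{s,z};\wire).
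\end{equation}

Fix a ball $B_R\supset\wire$. On $B_R$ we have $\underline u\le\zeta_{2,z}\to0$ uniformly. Hence $W(\underline u)/\e\ge L(z)V(\underline u)$ on $B_R$, with $L(z)\to\infty$. The Sobolev inequality in the exterior of a ball, applied to $\Phi(\underline u)$, gives
\[
\AC_\e(\underline u;B_R^c)\ge c\,\V(\underline u;B_R^c)^{n/(n+1)}\ge c\,m^{-1/(n+1)}\,\V(\underline u;B_R^c).
\]
Therefore $g\ge\min\{L(z),c\,m^{-1/(n+1)}\}\,m$. Thus $g/m\to\infty$ as $|z|\to\infty$, and \eqref{energy of max} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm existence}]
Let $S$ be a minimizer of $\ell$. The function $(1-d_S/h)_+$ belongs to $\X_1$, and its volume tends to $|S|=0$ as $h\to0^+$. By Lemma \ref{lem strict}, $\Upsilon(v,\e,\de)<\infty$.

A minimizing sequence $u_k$ is bounded in $W^{1,2}(\Om)$. Along a subsequence it converges, weakly and a.e., to some $u$. By Theorem \ref{thm quoted diffused}-(i), $u\in\X_\de$. By Fatou's lemma, $w=v-\V(u)\ge0$.

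Suppose that $w>0$. Fix $B_R\supset\wire$ and an integer $N\ge1$. There is $\rho\in\{R,\dots,R+N-1\}$ such that, for infinitely many $k$,
\[
\int_{B_{\rho+1}\setminus B_\rho}|\nabla u_k|^2+u_k^2\le\frac CN,
\]
where $C$ does not depend on $R$ or $N$. Let $\chi=\min\{1,(|x|-\rho)_+\}$. For those $k$,
\[
\AC_\e(\chi u_k;\R^{n+1})\le\AC_\e(u_k;B_R^c)+\frac CN,\qquad\V(\chi u_k;\R^{n+1})\ge v-\V(u_k;\Om\cap B_{\rho+1}).
\]
The last quantity has limit at least $w$. By lower semicontinuity and \eqref{Theta monotone},
\[
2\Upsilon(v,\e,\de)\ge\AC_\e(u;\Om\cap B_R)+2\Theta(w,\e)-\frac CN.
\]
Letting $N,R\to\infty$ contradicts Lemma \ref{lem strict}.

Hence $\V(u)=v$ and $u$ is a minimizer. It follows that the integrals of $|\nabla u_k|^2$, $W(u_k)$ and $V(u_k)$ converge to those of $u$. Since $t^2\le C(W(t)+V(t))$, the convergence is strong in $W^{1,2}(\Om)$.
\end{proof}

\section{The vanishing volume limit (Proof of Theorem \ref{thm plateau})}\label{sec plateau}

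\subsection{Optimal sequences}
In this subsection $H_j$ and $H$ are continuous non-negative functions on $[0,1]$, with $H_j\to H$ uniformly and $H>0$ on $(0,1)$. We consider $h_j\to0^+$, $\de_j\to\de\in[1/2,1]$ and $u_j\in\X_{\de_j}$ such that $|\{u_j>t\}|\to0$ for every $t>0$. We set
\[
J_j=\frac12\int_\Om h_j|\nabla u_j|^2+\frac{H_j(u_j)}{h_j},
\]
and we call the sequence \textbf{optimal} if $J_j\to2\ell\int_0^\de\sqrt H$.

\begin{lemma}\label{lem optimal}
We have $\liminf_jJ_j\ge2\ell\int_0^\de\sqrt H$. If the sequence is optimal, then along a subsequence there is a minimizer $S$ of $\ell$ such that
\begin{equation}\label{distribution}
\lim_j\int_\Om\psi\,g_j(u_j)\,h_j|\nabla u_j|^2=\lim_j\int_\Om\psi\,g_j(u_j)\frac{H_j(u_j)}{h_j}=2\int_0^\de g\sqrt H\ \int_S\psi\,d\H^n.
\end{equation}
Here $\psi$ is any bounded continuous function on $\Om$, and $g_j$ are any uniformly bounded Borel functions on $[0,1]$ that converge a.e.\ to $g$.
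\end{lemma}

\begin{proof}
\emph{Step one}: Let $E_j^t=\{u_j>t\}$ and $P_j(t)=P(E_j^t;\Om)$. If $t<t'<\de_j$, then $(E_j^t)^\one$ contains $\{u_j^*\ge t'\}$. So, for a.e.\ $t\in(0,\de)$ and large $j$, we have $(\Om\cap\pa^*E_j^t,E_j^t)\in\K$ and $P_j(t)\ge\Psi_1(|E_j^t|)$. By Theorem \ref{thm quoted sharp},
\[
\liminf_jP_j(t)\ge2\ell\qquad\text{for a.e.\ }t\in(0,\de).
\]
The coarea formula gives
\[
J_j=\frac12\int_\Om\Big(\sqrt{h_j}\,|\nabla u_j|-\sqrt{H_j(u_j)/h_j}\Big)^2+\int_0^1\sqrt{H_j}\,P_j\,dt,
\]
and the lower bound follows from Fatou's lemma.

Assume from now on that the sequence is optimal. Then the first integral above tends to zero. By the Cauchy--Schwarz inequality, both $h_j|\nabla u_j|^2$ and $H_j(u_j)/h_j$ differ from $\sqrt{H_j(u_j)}\,|\nabla u_j|$ by ${\rm o}(1)$ in $L^1(\Om)$. Moreover, the pointwise lower bound and the convergence of the integrals imply
\begin{equation}\label{perimeters}
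\sqrt{H_j}\,P_j\to2\ell\sqrt H\,1_{(0,\de)}\qquad\text{in }L^1(0,1).
\end{equation}

\smallskip\noindent\emph{Step two}: We show that all levels converge to the same minimizer. Given $I=[t_1,t_2]\subset(0,\de)$, let $f_I$ equal $0$ on $[0,t_1]$, equal $1$ on $[t_2,1]$, and be affine on $I$. Set $g_I=(\Phi\circ f_I)'$. This function is continuous, is positive exactly in the interior of $I$, and satisfies $\int g_I=1$ and $g_I\le C/|I|$.

For large $j$ we have $f_I(u_j)\in\X_1$ and $\AC_{h_j}(f_I(u_j))\le C(I)J_j$, because $H_j$ is bounded away from zero on $I$. Also $\V(f_I(u_j))\to0$. By \eqref{perimeters}, the measures
\[
\pi_j^I=|\nabla\Phi(f_I(u_j))|\,\L^{n+1}=g_I(u_j)|\nabla u_j|\,\L^{n+1}
\]
have total mass tending to $2\ell$. By Theorem \ref{thm quoted diffused}-(ii), every subsequential limit is at least $2\H^n\mres K$ for some spanning set $K$. By Theorem \ref{thm quoted sharp}, the limit therefore equals $2\H^n\mres S$ for a minimizer $S$, and the convergence is narrow.

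If $I$ lies in the interior of $I'$, then $\pi_j^I\le C\pi_j^{I'}$. Along a common subsequence, one of the two minimizers is then $\H^n$-contained in the other. They have the same measure, so they are $\H^n$-equivalent. Any two intervals lie in the interior of a third one. Hence, once a subsequence is chosen so that $\pi_j^I\to2\H^n\mres S$ for one $I$, the same holds for every $I$.

\smallskip\noindent\emph{Step three}: Fix $\psi$ and let
\[
p_j(t)=\sqrt{H_j(t)}\int_{\Om\cap\pa^*E_j^t}\psi\,d\H^n.
\]
By \eqref{perimeters}, $\{p_j\}_j$ is equi-integrable, and each of its weak limits $p$ in $L^1(0,1)$ vanishes on $(\de,1)$. By step two, $\int g_I\,p/\sqrt H=2\int_S\psi\,d\H^n$ for every $I$. Shrinking $I$ to a Lebesgue point gives $p=2\sqrt H\int_S\psi\,d\H^n$ a.e.\ on $(0,\de)$. By Egorov's theorem and equi-integrability, $\int g_jp_j\to\int gp$. The coarea formula and step one now give \eqref{distribution}.
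\end{proof}

A \textbf{profile} is a non-increasing, compactly supported Lipschitz function $q:[0,\infty)\to[0,1]$ that is constant near $0$. An optimal sequence can be used in place of a distance function to realize any profile.

\begin{lemma}\label{lem transfer}
Let $u_j$ be optimal, and assume that $0<H(t)\le Ct^2$ on $(0,1]$. For every profile $q$ there are $\tilde u_j\in W^{1,2}(\Om;[0,1])$ such that $\{\tilde u_j^*\ge q(0)\}$ is spanning for large $j$, and
\[
h_j\int_\Om|\nabla\tilde u_j|^2\to2\ell\int_0^\infty(q')^2,\qquad\frac1{h_j}\int_\Om G(\tilde u_j)\to2\ell\int_0^\infty G(q)
\]
for every continuous function $G$ with $G(0)=0$.
\end{lemma}

\begin{proof}
Let $s(t)=(\int_t^\de H^{-1/2})_+$, so that $s(0^+)=\infty$. Then $f=q\circ s$ is Lipschitz, vanishes near $0$, and equals $q(0)$ on $[t_0,1]$ for some $t_0<\de$. Take $\tilde u_j=f(u_j)$. Apply \eqref{distribution} with $\psi=1$, first with $g_j=(f')^2$ and then with $g_j=(G\circ f)/H_j$, and change variables from $t$ to $s$. The limits do not depend on the subsequence.
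\end{proof}

We shall use the following profiles. Given a continuous $H\ge0$, a level $\de$ and $\tau>0$, set $\de_\tau=\min\{1,\de+\tau\}$. Let $q=q[H,\de,\tau]$ equal $\de_\tau$ on $[0,\tau]$, then solve $q'=-\sqrt{H(q)+\tau}$ until it reaches zero, and vanish afterwards. For $G$ as above,
\begin{equation}\label{profile}
\begin{split}
\int_0^\infty G(q)&=\tau G(\de_\tau)+\int_0^{\de_\tau}\frac G{\sqrt{H+\tau}},\\
\int_0^\infty(q')^2+H(q)&\le\tau H(\de_\tau)+2\int_0^{\de_\tau}\sqrt{H+\tau}.
\end{split}
\end{equation}

\subsection{Proof of Theorem \ref{thm plateau}}
By compactness of $[0,\infty]\times[1/2,1]$, it suffices to study \eqref{plateau formula} along sequences $(v_j,\e_j,\de_j)$ as in the statement. Let $u_j$ be corresponding minimizers.

\smallskip\noindent\emph{Step one (normalization)}: Set
\[
h_j=\min\{\e_j,v_j\}\to0,\qquad a_j=\frac{h_j}{\e_j}\to a=\min\{1,\ka\},\qquad b_j=\frac{v_j}{h_j}\to b=\max\{1,\ka\}.
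\]
The substitution $\nu=a_j^2\mu$ in \eqref{def Sigma} gives
\[
a_j\Sigma(v_j/\e_j,\de_j)=\max_{\nu\ge0}\Big\{2\ell\int_0^{\de_j}\sqrt{a_j^2W+\nu V}-\frac{\nu b_j}2\Big\}.
\]
Comparison with $\nu=0$ shows that the maximizers are at most $C/b_j^2$. We can thus pass to the limit, with the convention $0\cdot\infty=0$, and find
\begin{equation}\label{Lambda}
a_j\Sigma(v_j/\e_j,\de_j)\to\Lambda:=2\ell\int_0^\de\sqrt H-\frac{\nu b}2,\qquad H=a^2W+\nu V.
\end{equation}
From now on $\nu$ denotes the maximizer of the limit expression. That is, $\nu=a^2\mu(\ka,\de)$ if $\ka>0$, and $\nu=(2\ell\int_0^\de\sqrt V)^2$ if $\ka=0$. In particular $H>0$ on $(0,1)$, and $\nu>0$ if and only if $\ka<\ka_*(\de)$.

The function
\[
m(\nu')=2\ell\int_0^\de\frac V{\sqrt{a^2W+\nu'V}}
\]
is finite and strictly decreasing for $\nu'>0$. Maximality of $\nu$ means that $m(\nu)\le b$, with equality if $\nu>0$. Consequently
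\begin{equation}\label{Lambda two}
\Lambda=\ell\int_0^\de\frac{H+a^2W}{\sqrt H}>0.
\end{equation}

\smallskip\noindent\emph{Step two (lower bound)}: We have $|\{u_j>t\}|\le v_j/V(t)\to0$. With $H_j=a_j^2W+\nu V$ we find $J_j=a_j\Upsilon_j+\nu b_j/2$. So Lemma \ref{lem optimal} gives $\liminf_ja_j\Upsilon_j\ge\Lambda$, for every compact wire. Moreover, $u_j$ is optimal if $a_j\Upsilon_j\to\Lambda$.

\smallskip\noindent\emph{Step three (\eqref{cap condition} implies \eqref{plateau formula})}: By \eqref{cap condition}, almost minimizers of $\capa(h_j)$ form an optimal sequence for the potential $t^2$ and the level $1$. Hence Lemma \ref{lem transfer} is available at the scales $h_j$.

Fix $\nu'>\nu$, so that $m(\nu')<b$. Let $\widetilde H=a^2W+\nu'V$ and $q=q[\widetilde H,\de,\tau]$. By \eqref{profile} and dominated convergence, as $\tau\to0^+$,
\[
2\ell\int_0^\infty V(q)\to m(\nu'),\qquad\limsup\,\ell\int_0^\infty(q')^2+a^2W(q)\le2\ell\int_0^\de\sqrt{\widetilde H}-\frac{\nu'm(\nu')}2.
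\]
Fix a small $\tau$ and let $\tilde u_j$ be given by Lemma \ref{lem transfer}. For large $j$ we have $\tilde u_j\in\X_{\de_j}$ and $\V(\tilde u_j)<h_jb_j=v_j$. By Lemma \ref{lem strict} and \eqref{Theta bound},
\[
\limsup_ja_j\Upsilon_j\le\lim_j\Big\{\frac{a_j\AC_{\e_j}(\tilde u_j)}2+Cv_j^{n/(n+1)}\Big\}=\ell\int_0^\infty(q')^2+a^2W(q).
\]
Letting $\tau\to0^+$ and then $\nu'\to\nu^+$ gives $\limsup_ja_j\Upsilon_j\le\Lambda$. With step two and \eqref{Lambda}, this proves \eqref{plateau formula}.

\smallskip\noindent\emph{Step four (\eqref{plateau formula} implies \eqref{cap condition})}: Lemma \ref{lem optimal} gives $\liminf_{h\to0^+}\capa(h)\ge\ell$ for every compact wire. Given $h_j\to0^+$, choose $v_j=h_j$ and $\e_j=\de_j=1$. By \eqref{plateau formula} and step two, the minimizers $u_j$ are optimal for $H=\nu V$, with $\nu>0$. By Lemma \ref{lem transfer},
\[
\limsup_j\capa(h_j)\le\ell\int_0^\infty(q')^2+q^2
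\]
for every profile with $q(0)=1$. Letting $q\to e^{-s}$ in $W^{1,2}(0,\infty)$ gives \eqref{cap condition}.

\smallskip\noindent\emph{Step five (convergence of minimizers)}: Assume \eqref{cap condition}. Then $u_j$ is optimal, and we may use \eqref{distribution}. Taking $g_j=1$ and $g_j=a_j^2W/H_j$, and recalling that $a_j\e_j=h_j$, we find
\begin{equation}\label{two parts}
\begin{split}
a_j\int_\Om\psi\,\e_j|\nabla u_j|^2&\to2\int_0^\de\sqrt H\int_S\psi\,d\H^n,\\
a_j\int_\Om\psi\,\frac{W(u_j)}{\e_j}&\to2\int_0^\de\frac{a^2W}{\sqrt H}\int_S\psi\,d\H^n.
\end{split}
\end{equation}
Adding these limits and using \eqref{Lambda two} gives (i). If $\nu>0$, the choice $g_j=V/H_j\le1/\nu$ gives
\[
\frac1{h_j}\int_\Om\psi\,V(u_j)\to\frac b\ell\int_S\psi\,d\H^n,
\]
which is (ii). For $\psi=1$, the difference of the limits in \eqref{two parts} is $\nu b$, and $\nu b/a=\mu\ka$ when $\ka>0$. When $\ka=0$ the second limit vanishes. This proves the claims on the energy in (iii).

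Next, fix $\psi\in C_c^\infty(\Om)$ with $\int_S\psi\,d\H^n>0$, and a non-zero $f\in C_c^\infty((0,\de))$ with $f\ge0$. Set $\nu_j=-a_j^2\e_j\lambda_j$. Multiplying \eqref{outer f} by $a_j$ gives
\[
\int_\Om2h_jf(u_j)\nabla u_j\cdot\nabla\psi+\psi\Big\{2f'(u_j)h_j|\nabla u_j|^2+\frac{a_j^2W'(u_j)+\nu_jV'(u_j)}{h_j}f(u_j)\Big\}=0.
\]
The first term is ${\rm O}(h_j)$, by \eqref{perimeters}. By \eqref{distribution}, the other terms yield
\[
\int_0^\de\Big(2f'\sqrt H+\frac{a^2W'f}{\sqrt H}\Big)+\nu_j\Big(\int_0^\de\frac{V'f}{\sqrt H}+{\rm o}(1)\Big)={\rm o}(1).
\]
After an integration by parts, the first integral equals $-\nu\int_0^\de V'f/\sqrt H$. Hence $\nu_j\to\nu$, which completes the proof of (iii).

\smallskip\noindent\emph{Step six (tame wires satisfy \eqref{cap condition})}: Let $S$ be a minimizer of $\ell$, let $\vphi$ satisfy \eqref{def tame}, and set $M(r)=|\vphi(\Om)\cap I_r(S)|$. For $0<2r<\rho$ we split $S$ into three parts.

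The part $S\cap\{d_\wire\ge\rho\}$ is compact, so \eqref{minkowski} applies to it. The $r$-neighborhood of $S\cap\{d_\wire<2r\}$ lies in $I_{3r}(\wire)$. In $S\cap\{2r\le d_\wire<\rho\}$ choose a maximal $r$-separated set. By \eqref{density}, it has at most $Cr^{-n}\H^n(S\cap I_{2\rho}(\wire))$ points, and the balls of radius $2r$ around them cover the $r$-neighborhood of this part. Therefore
\[
\limsup_{r\to0^+}\frac{M(r)}r\le2\ell+3\eta+C\,\H^n(S\cap I_{2\rho}(\wire)).
\]
The last term vanishes as $\rho\to0^+$.

The function $w=\exp(-(d_S\circ\vphi)/h)$ belongs to $\X_1$, since $\vphi\circ\gamma\in\C$ for every $\gamma\in\C$. Changing variables,
\[
\capa(h)\le\frac{1+C\eta}h\int_{\vphi(\Om)}e^{-2d_S/h}=(1+C\eta)\int_0^\infty2e^{-2s}\,\frac{M(hs)}h\,ds.
\]
Since $M(r)\le C(r+r^{n+1})$, we get $\limsup_{h\to0^+}\capa(h)\le(1+C\eta)(\ell+3\eta/2)$. We conclude by letting $\eta\to0^+$.\qed

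\section{The positive volume limit (Proof of Theorem \ref{thm capillarity})}\label{sec capillarity}

We need two lemmas. The first rules out loss of volume at infinity, for every compact wire. The second provides recovery sequences.

\begin{lemma}\label{lem strict sharp}
Let $\wire$ be compact and $\theta\in(0,1]$. If $(K,E)\in\K$, $\F_\theta(K,E)<\infty$ and $w=v-|E|>0$, then
\[
\Psi_\theta(v)<\F_\theta(K,E)+c_nw^{n/(n+1)}.
\]
\end{lemma}

\begin{proof}
Let $|B_r|=w$ and $A=\wire\cup E^\one$. If $Z$ is a bounded open set of class $C^1$, then
\[
(K',E')=\big(K\cup(\Om\cap\pa Z),\,E\cup(\Om\cap Z)\big)\in\K,\qquad|E'|=|E|+|Z\setminus A|.
\]
By submodularity of the perimeter, $\F_\theta(K',E')\le\F_\theta(K,E)+P(Z)-g(Z)$, where
\[
g(Z)=P(E\cap Z;\Om)+\H^n(\wire\cap\pa Z)+2\theta\,\H^n(K\cap E^\zero\cap Z)\ge\H^n(A\cap\pa Z).
\]
So it suffices to find $Z$ with $|Z\setminus A|=w$ and $g(Z)>P(Z)-P(B_r)$. There are three cases.

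\smallskip\noindent\emph{Case one: $|A|=0$.} Then $K$ is spanning, so $\H^n(K)\ge\ell>0$. Take $Z=B_r(z)$ with $\H^n(K\cap Z)>0$.

\smallskip\noindent\emph{Case two: the support of $\L^{n+1}\mres A$ is unbounded.} Take $z$ in this support with $|z|$ large. Since $|A|<\infty$, there is $s\in[r,2r]$ such that $Z=B_s(z)$ satisfies $|Z\setminus A|=w$. The number $m=|A\cap Z|$ is positive and tends to zero as $|z|\to\infty$. Also, $\overline Z$ does not meet $\wire$. Hence, for large $|z|$,
\[
g(Z)\ge P(E\cap Z)\ge c_nm^{n/(n+1)}>\frac nr\,m\ge P(Z)-P(B_r).
\]

\smallskip\noindent\emph{Case three: this support is non-empty and bounded.} After a translation, it contains $0$ and lies in $\{x_{n+1}\le0\}$. For $\tau\in(0,r)$, let $\Gamma_\tau$ be the lower hemisphere of $\pa B_r((r-\tau)e_{n+1})$, and let $m(\tau)=|A\cap B_r((r-\tau)e_{n+1})|$. This ball contains the origin, so $m(\tau)>0$. The hemispheres $\Gamma_\sigma$, $0<\sigma<\tau$, cover its intersection with $\{x_{n+1}<0\}$. By Fubini's theorem,
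\[
m(\tau)\le\int_0^\tau\H^n(A\cap\Gamma_\sigma)\,d\sigma.
\]
By Gronwall's lemma there must be $\tau$ with $\H^n(A\cap\Gamma_\tau)>(n/r)\,m(\tau)$.

Keep the lower half of this ball fixed, and raise the upper half so as to insert a cylinder of volume $m(\tau)$ between them. The resulting set $Z$ satisfies $|Z\setminus A|=w$, and
\[
P(Z)-P(B_r)=\frac nr\,m(\tau)<\H^n(A\cap\Gamma_\tau)\le g(Z).\qedhere
\]
\end{proof}

Applying Lemma \ref{lem strict sharp} to $(S,\varnothing)$, with $S$ a minimizer of $\ell$, and using $\F_\theta\ge\theta\F_1$, we obtain
\begin{equation}\label{Psi bounds}
\theta\,\Psi_1(v)\le\Psi_\theta(v)\le2\theta\ell+c_nv^{n/(n+1)}.
\end{equation}

\begin{lemma}\label{lem limsup}
Under the assumptions of Theorem \ref{thm capillarity}-(i),
\[
\limsup_j\Upsilon(v_j,\e_j,\de_j)\le\Psi_\theta(v).
\]
\end{lemma}

\begin{proof}
\emph{Step one}: Let $(K,E)\in\K$ have $|E|=v$ and $\F_\theta(K,E)<\infty$, and let $S$ be a minimizer of $\ell$. By Lemma \ref{lem gluing},
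\[
N=(K\cap E^\zero)\cup(S\cap E^\one)\cup(\Om\cap\pa^eE)
\]
is spanning. It has finite $\H^n$-measure. We claim that, for every $A\subset\Om$ with $P(A;\Om)<\infty$ and $|A|<v$,
\begin{equation}\label{limsup claim}
\limsup_j\Upsilon(v_j,\e_j,\de_j)\le P(A;\Om)+2\theta\,\H^n(N\cap A^\zero)+C(v-|A|)^{n/(n+1)}.
\end{equation}
This implies the lemma. Indeed, take $A=E\setminus B_\rho(x)$ with $x\in\Om\cap E^\one$. Then $P(A;\Om)\le P(E;\Om)+C\rho^n$ and $N\cap A^\zero\subset(K\cap E^\zero)\cup(N\cap\overline{B_\rho(x)})$, and we let $\rho\to0^+$.

To prove \eqref{limsup claim}, fix $\eta>0$ and $\vphi$ as in \eqref{def tame}. Set $D=\vphi(\Om)$ and $M(r)=|D\cap I_r(\wire)|$. Since $M$ is increasing and $\limsup_{r\to0^+}M(r)/r\le\eta$, there is $r\in(0,\eta)$ at which $M$ is differentiable with $M'(r)\le2\eta$. Choose $r'\in(0,r)$ with $\H^n(\pa^*A\cap\{d_\wire=r'\})=0$, and set $U=\{d_\wire>r'\}$.

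\smallskip\noindent\emph{Step two}: We find a bounded open set $G$ with smooth boundary such that
\begin{equation}\label{choice of G}
|G\Delta A|<\eta,\qquad P(G;U)<P(A;\Om)+\eta,\qquad\H^n(N\setminus G)<\H^n(N\cap A^\zero)+\eta.
\end{equation}
We argue as in \cite{CTZ}. Let $f_k$ be mollifications of $1_A$ by radial kernels. Then $f_k\to1$ on $A^\one$, $f_k\to1/2$ on $\Om\cap\pa^*A$, and $\int_U|\nabla f_k|\to P(A;U)$.

For a.e.\ $t\in(0,1)$, the sets $\{f_k>t\}$ are smooth and bounded, and they converge to $A$ in $L^1$. Hence $\liminf_kP(\{f_k>t\};U)\ge P(A;U)$. By the coarea formula and Fatou's lemma, equality holds for a.e.\ $t$. Fix such a $t<1/2$. Then $\H^n$-a.e.\ point of $N\setminus A^\zero$ lies in $\{f_k>t\}$ for all large $k$. By dominated convergence, $G=\{f_k>t\}$ satisfies \eqref{choice of G} for a suitable $k$.

\smallskip\noindent\emph{Step three}: We replace $N\setminus G$ by a compact set with the right Minkowski content. Choose a compact $G_0\subset G$ with
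\[
\H^n(N\setminus G_0)<\H^n(N\cap A^\zero)+\eta.
\]
The loops of $\C$ that avoid $G_0$ form a spanning class $\C'$ for the compact wire $\wire'=\wire\cup G_0$. Every tube for $\C'$ is a tube for $\C$. So both $N\setminus G_0$ and the relatively closed set $S\setminus G_0$ are spanning for $(\wire',\C')$.

By Theorem \ref{thm quoted sharp}, this Plateau problem has a minimizer $S'$ with $\H^n(S')\le\H^n(N\setminus G_0)$. (If $\C'$ is empty, take $S'=\varnothing$.) The set $Z=S'\setminus(G\cup I_r(\wire))$ is compact, so it satisfies \eqref{minkowski}. Every loop of $\C$ meets $S'\cup G_0$, and hence it meets $Z\cup G\cup I_r(\wire)$.

\smallskip\noindent\emph{Step four}: Let $q_1=q[W,1,\eta]$ and $q_2=q[W,\de,\eta]$, and set $e_i=\frac12\int_0^\infty(q_i')^2+W(q_i)$. Below, ${\rm o}_\eta(1)$ denotes quantities that vanish as $\eta\to0^+$. By \eqref{profile}, $e_1\le1+{\rm o}_\eta(1)$ and $e_2\le\theta+{\rm o}_\eta(1)$. Define
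\[
w_j=\max\Big\{q_1\Big(\frac{d_G}{\e_j}\Big),\ q_1\Big(\frac{(d_\wire-r)_+}{\e_j}\Big),\ q_2\Big(\frac{d_Z}{\e_j}\Big)\Big\},
\]
omitting the terms that correspond to empty sets. By step three, $w_j\circ\vphi\in\X_{\de_j}$ for large $j$.

The energy density of $w_j$ vanishes a.e.\ on $\{d_\wire\le r\}$. Elsewhere it is bounded by the sum of the densities of the three functions. We use the smoothness of $G$ for the first function, the differentiability of $M$ at $r$ for the second, and \eqref{minkowski} for the third. This gives
\begin{align*}
\limsup_j\frac{\AC_{\e_j}(w_j;D)}2&\le e_1P(G;U)+e_1M'(r)+2e_2\H^n(Z)\\
&\le P(A;\Om)+2\theta\,\H^n(N\cap A^\zero)+{\rm o}_\eta(1).
\end{align*}
Moreover, since $\Om\setminus D\subset I_\eta(\wire)$ and $|\Om\cap I_\eta(\wire)|={\rm o}_\eta(1)$,
\[
\lim_j\V(w_j;D)=|D\cap(G\cup I_r(\wire))|=|A|+{\rm o}_\eta(1).
\]
The energy and volume of $w_j\circ\vphi$ in $\Om$ equal those of $w_j$ in $D$ up to factors $1+{\rm O}(\eta)$. In particular, $\V(w_j\circ\vphi)<v_j$ if $\eta$ is small and $j$ is large. We apply Lemma \ref{lem strict} and \eqref{Theta bound}, and let $j\to\infty$ and then $\eta\to0^+$. This proves \eqref{limsup claim}.
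\end{proof}

\begin{proof}[Proof of Theorem \ref{thm capillarity}]
Let $B_R\supset\wire$ and $\chi_R=\min\{1,(|x|-R)_+\}$. For $u\in W^{1,2}(\Om;[0,1])$, the sharp Sobolev inequality applied to $\chi_R\Phi(u)$ gives
\begin{equation}\label{sobolev}
c_n\,\V(u;B_{R+1}^c)^{n/(n+1)}\le\int_{B_R^c}|\nabla\Phi(u)|+\int_{B_{R+1}\setminus B_R}\Phi(u).
\end{equation}

\smallskip\noindent\emph{Step one}: We prove (i), except for the convergence in $L^1(\Om)$. By Lemma \ref{lem limsup}, the energies of the $u_j$ are bounded. Let $(K,E)$ and $\pi$ be given by Theorem \ref{thm quoted diffused}-(ii). By \eqref{sobolev},
\[
\liminf_j\int_\Om|\nabla\Phi(u_j)|\ge\pi(\Om\cap B_R)+c_n(v-|E|)^{n/(n+1)}-|E\setminus B_R|.
\]
Letting $R\to\infty$ and using Lemma \ref{lem limsup}, we find
\begin{align*}
\Psi_\theta(v)&\ge\limsup_j\frac{\AC_{\e_j}(u_j)}2\ge\liminf_j\int_\Om|\nabla\Phi(u_j)|\\
&\ge\pi(\Om)+c_n(v-|E|)^{n/(n+1)}\ge\F_\theta(K,E)+c_n(v-|E|)^{n/(n+1)}.
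\end{align*}
Lemma \ref{lem strict sharp} forces $|E|=v$. Hence $(K,E)$ is a minimizer, and equality holds throughout. It follows that $|\nabla\Phi(u_j)|\,\L^{n+1}\to\pi=\F_\theta(K,E;\cdot)$ narrowly, and that
\[
\sqrt{\e_j}\,|\nabla u_j|-\sqrt{W(u_j)/\e_j}\to0\qquad\text{in }L^2(\Om).
\]
This proves the claims about the energy. Since $\V(u_j)\to|E|$, we have $V(u_j)\to1_E$ in $L^1(\Om)$. Together with $\int_\Om W(u_j)\to0$ and $t^2\le C(W(t)+V(t))$, this gives $u_j\to1_E$ in $L^2(\Om)$.

\smallskip\noindent\emph{Step two}: Suppose that $P(E;\Om)>0$. Testing \eqref{inner} with a field $X$ such that $\int_E\Div X\ne0$ shows that $\lambda_j$ is bounded. Since $V'(t)\le Ct$, there are $\beta\in(0,1/8)$ and $c>0$ such that, for large $j$,
\[
W'(t)-\e_j\lambda_jV'(t)\ge ct\qquad\text{on }[0,2\beta].
\]
For $\tau\in(0,\beta)$, use \eqref{outer f} with $f(t)=\min\{t/\tau,1,(2-t/\beta)_+\}$ and $\psi=\chi_R$. This is legitimate after a cutoff at infinity, because $f(u_j)\in L^2(\Om)$. We obtain
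\[
\frac c{\e_j}\int_{\{\tau\le u_j\le\beta\}}\chi_R\,u_j\le\frac2\beta\int_\Om\e_j|\nabla u_j|^2+2\e_j\int_{B_{R+1}\setminus B_R}|\nabla u_j|\le C.
\]
Letting $\tau\to0^+$, we see that the integral of $u_j$ over $\{u_j\le\beta\}\setminus B_{R+1}$ is ${\rm O}(\e_j)$. The set $B_{R+1}\cup E\cup\{u_j>\beta\}$ has bounded measure. So convergence in $L^2(\Om)$ implies convergence in $L^1(\Om)$.

\smallskip\noindent\emph{Step three}: To prove (ii), it suffices to consider sequences with $\min\{v_j,\e_j\}\to0$, $v_j\to v\in[0,\infty]$ and $\de_j\to\de$. Let $\theta_j=\Phi(\de_j)$.

If $v=0$, then $\Psi_{\theta_j}(v_j)-2\ell\theta_j\to0$, by \eqref{Psi bounds} and Theorem \ref{thm quoted sharp}. So \eqref{uniform formula} follows from \eqref{plateau formula}.

If $v>0$, then $\e_j\to0$ and $v_j/\e_j\to\infty$, so that $\Sigma(v_j/\e_j,\de_j)-2\ell\theta_j\to0$.

When $v$ is finite, (i) gives $\Upsilon(v_j,\e_j,\de_j)\to\Psi_{\Phi(\de)}(v)$. Also by (i), we can choose $\e_j'\to0$ with $\Upsilon(v_j,\e_j',\de_j)-\Psi_{\theta_j}(v_j)\to0$. Applying (i) to this new sequence shows that $\Psi_{\theta_j}(v_j)\to\Psi_{\Phi(\de)}(v)$, as required.

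When $v=\infty$, both $\Upsilon(v_j,\e_j,\de_j)$ and $\Psi_{\theta_j}(v_j)$ equal $(1+{\rm o}(1))\,c_nv_j^{n/(n+1)}$. The lower bounds follow from \eqref{sobolev} and from the isoperimetric inequality for $E\cup B_R$. The upper bounds follow from \eqref{Psi bounds} and from
\[
\Upsilon(v_j,\e_j,\de_j)\le\Upsilon(1,\e_j,\de_j)+\Theta(v_j-1,\e_j),
\]
combined with Lemma \ref{lem limsup} and Theorem \ref{thm quoted diffused}-(iii).
\end{proof}

\section{A wire for which convergence fails (Proof of Theorem \ref{thm example})}\label{sec example}

\emph{Step one (the wire)}: Fix $k_0\ge3$. For $k\ge k_0$, divide the layer $L_k=(0,1)^n\times(2^{-k},2^{1-k})$ into $2^{kn}$ cubes of side $2^{-k}$. At the center of each cube place a horizontal $(n-1)$-sphere of radius $r_k=2^{-k}k^{-2}$; when $n=1$ this is a pair of points. Let $\wire$ be the union of these spheres and of $[0,1]^n\times\{0\}$. This set is compact.

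Let $r\le1$. The spheres with $2^{-k}\le r$ lie within distance $2r$ of $[0,1]^n\times\{0\}$. Each of the other spheres has an $r$-neighborhood of volume at most $Cr^22^{-k(n-1)}$. Thus
\[
|I_r(\wire)|\le Cr+Cr^2\sum_{2^k<1/r}2^k\le Cr.
\]

Fix a meridian circle $\gamma_0$ of radius $1/2$ linking the horizontal unit $(n-1)$-sphere, and a tube $T_0\subset B_2$ around $\gamma_0$ whose closure avoids this sphere. Scaling by $r_k$ and translating, we get a meridian and a tube in each cube. Let $\C$ be the spanning class generated by all these meridians.

Every loop of $\C$ links one of the spheres, and so it meets the flat disk bounded by that sphere. The union of these disks is relatively closed in $\Om$. Hence $0<\ell\le\omega_n\sum_{k\ge k_0}k^{-2n}$, which is less than $\eta$ for large $k_0$.

\smallskip\noindent\emph{Step two (a Poincar\'e inequality)}: Consider the closed wire $\R^{n+1}\setminus T_0$, with the spanning class generated by $\gamma_0$. We claim that
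\begin{equation}\label{poincare}
\int_{T_0}w^2\le C\int_{T_0}|\nabla w|^2
\end{equation}
for every non-negative $w\in W^{1,2}(T_0)$ such that $\{w^*=0\}$ is spanning. Otherwise, after normalization, a sequence $w_i$ of such functions converges in $W^{1,2}(T_0)$ to a constant $c>0$. The functions $(1-w_i/c)_+$ belong to $\X_1$ and converge to zero. By Theorem \ref{thm quoted diffused}-(i) the empty set is then spanning, which is false.

\smallskip\noindent\emph{Step three (the lower bound)}: Let $u\in\X_\de$ and $w=(1/2-u)_+$. The spheres form a relatively closed $\H^n$-null subset of $(0,1)^n\times(0,\infty)$. So $u$ is of class $W^{1,2}$ on this whole set.

Let $Q\subset L_k$ be one of the cubes, let $T\subset Q$ be its tube, and let $\bar w$ be the mean of $w$ on $Q$. Since $\{w^*=0\}$ is spanning, we can apply \eqref{poincare} after scaling. With the usual Poincar\'e inequality on $Q$, this gives
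\[
\bar w^2\,|T|\le2\int_Tw^2+2\int_Q(w-\bar w)^2\le C\,4^{-k}\int_Q|\nabla w|^2.
\]
Since $|Q|/|T|\le Ck^{2(n+1)}$, we deduce that $\int_Qw^2\le Ck^{2(n+1)}4^{-k}\int_Q|\nabla w|^2$. Summing over the cubes,
\[
2^k\int_{L_k}w^2\le Ck^{2(n+1)}2^{-k}\int_\Om|\nabla u|^2\to0\qquad\text{as }k\to\infty.
\]
Hence the trace of $u$ from above on $(0,1)^n\times\{0\}$ is at least $1/2$. As $u\in L^2(\Om)$, it tends to zero along a sequence on almost every vertical half-line. Therefore, for every $\e>0$,
\[
\frac{\AC_\e(u)}2\ge\int_{(0,1)^n}\int_0^\infty|\pa_{n+1}\Phi(u)|\ge\Phi(1/2).
\]
This completes the proof.\qed

\end{document}
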